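\documentclass[a4paper,11pt,oneside]{article}
\usepackage{amsmath,amssymb,overcite}
\newcommand{\nsp}{n_{\rm sp}}
\newcommand{\nbar}{\overline{n}_{\rm sp}}
\newcommand{\DD}{\mathsf{D}}

\begin{document}

\title{Some Exact Results for the Stationary Points of Strongly Interacting Subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the stationary points of each Hessian index without assuming that a bulk system separates into independent parts.
Each subsystem has one coordinate moving in a random potential, and the subsystems are coupled by an arbitrary harmonic network.
First we prove that, for every index, system size, dimension and coupling strength, the mean number of stationary points is at most the number that the normal modes would have as independent subsystems. We also prove a lower bound of the same product form.
We then show that the two bounds coincide when the barriers are sharp, which solves the interacting problem exactly.
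The binomial law of Wales and Doye is a limit of this solution, and their relation between the numbers of minima, transition states and stationary points becomes a sharp inequality.
For a family of short-ranged lattice models in any dimension the formula holds in individual samples, with no averaging.
Finally we show that the mean counts still factorise for a chain in a smooth Gaussian potential, although they need not do so for other networks.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A configuration in which all the forces derived from a potential energy $V$ balance is a stationary point, and its Hessian index, $I$, counts the unstable directions.
Local minima have $I=0$ and transition states have $I=1$, while saddles of higher index have been used to interpret the slow dynamics of supercooled liquids.\cite{Angelani,Broderix}
The usual way to count such points is to treat a large system as a collection of independent parts.
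This argument gives an exponential number of minima,\cite{SW,Stillinger} and a number of transition states per minimum that is proportional to the size, $N$.\cite{DW}
Wales and Doye extended it to every index, obtaining\cite{WD}
\begin{equation}
\label{eq:WD}
\nsp(N,I)=\binom{aN}{I}e^{\alpha N},\qquad \gamma=\alpha+a\ln2,
\end{equation}
where $e^{\alpha N}$ is the number of minima, $aN$ is the ratio of transition states to minima, and $e^{\gamma N}$ is the total number of stationary points.
Shell {\it et al.\/}~developed a related theory from the same premise.\cite{Shell}
However, interactions can create and destroy stationary points, and these arguments do not control that effect.
Furthermore, independence only requires the polynomial $\sum_I\nsp(N,I)t^I$ for a composite system to be the product of the polynomials for its parts, and equation (\ref{eq:WD}) is just one solution of this condition.

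Most subsequent progress has been made for mean-field landscapes, where random matrix theory gives counts resolved by index.\cite{Fyodorov,BrayDean,ABC,Gershenzon,LLR}
Less is known in finite dimensions.
Stationary points can be continued from the uncoupled limit when the coupling is weak,\cite{Aubry} and they have been enumerated for some special chains.\cite{Mehta}
For an elastic lattice in a Gaussian random potential, Fyodorov {\it et al.\/}~expressed the mean number as the average modulus of a random determinant, which they analysed in one dimension.\cite{FLRT}
For higher-dimensional lattices the exponents for minima and for all stationary points have been found when the number of coordinates on each site tends to infinity.\cite{FLD,BBM}
We are not aware of a formula, or of sharp bounds, covering every index at arbitrary coupling with one coordinate per site.

The present work supplies both.
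The model is defined in \S\ref{sec:model}, and in \S\ref{sec:bounds} we prove our main result, equation (\ref{eq:main}), which confines the mean number of stationary points of each index between two explicit products.
These products are equal for the potentials of \S\ref{sec:exact}, where we also derive the replacement for equation (\ref{eq:WD}).
In \S\ref{sec:samples} we turn from averages to individual samples, and in \S\ref{sec:chain} we treat smooth potentials on a chain.

\section{A Model of Coupled Subsystems}
\label{sec:model}

We consider $N$ subsystems with coordinates ${\bf u}=(u_1,\ldots,u_N)$ and potential energy
\begin{equation}
\label{eq:V}
V({\bf u})=\tfrac12{\bf u}^TK{\bf u}+\sum_{j=1}^NW_j(u_j).
\end{equation}
Here $K$ is any real, symmetric, positive definite matrix, with eigenvalues $\lambda_1\le\cdots\le\lambda_N$.
The $W_j$ are independent copies of a random function $W$.
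We assume that $W'$ is continuous and piecewise continuously differentiable, that its statistics are invariant under translation of its argument, and that $|W'(0)|$ and $|W''(0)|$ have finite means.
Averages are denoted by $\langle\cdots\rangle$.
The curvature $D=W''(0)$ then satisfies $\langle D\rangle=\langle W'(1)-W'(0)\rangle=0$.

For example, $K=m^2-J\Delta$, with $\Delta$ the Laplacian of a $d$-dimensional lattice, gives the disordered elastic manifold if $W$ is Gaussian.\cite{FLRT}
It gives a pinned charge-density wave if $W$ is periodic with a uniformly distributed phase.\cite{FL}
Stable, purely harmonic coordinates may be added, since eliminating them changes neither the number of stationary points nor their indices.

Writing $\nbar(N,I)=\langle\nsp(N,I)\rangle$, we seek the polynomial
\begin{equation}
Z(t)=\sum_I\nbar(N,I)\,t^I.
\end{equation}
For real $z$ let $z_-=\max(-z,0)$, and define
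\begin{equation}
g(z)=z+(1+t)z_-,
\end{equation}
which equals $z$ for $z\ge0$ and $t|z|$ for $z<0$.
For a symmetric matrix $H$ of index $I$, let $F(H)=|\det H|\,t^I$.
This is the product of $g$ over the eigenvalues, so it is continuous in $H$.
Our starting point is
\begin{equation}
\label{eq:KR}
Z(t)=\frac{\langle F(K+\DD)\rangle}{\det K},
\end{equation}
where $\DD$ is a diagonal matrix of independent copies, $D_j$, of $D$.

Equation (\ref{eq:KR}) is the Kac-Rice formula of Fyodorov {\it et al.},\cite{FLRT} resolved by index. We include a derivation because $W$ need not be Gaussian.
The stationary points are the zeros of $\Phi({\bf u})={\bf u}+K^{-1}{\bf W}'({\bf u})$, where ${\bf W}'$ has components $W_j'(u_j)$.
The Jacobian of $\Phi$ is $K^{-1}H({\bf u})$, where $H$ is the Hessian.
Let $n_I({\bf r})$ be the number of solutions of $\Phi({\bf u})={\bf r}$ at which $H$ exists, is non-singular and has index $I$.
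Translating each $W_j$ by $r_j$ shows that the distribution of $n_I({\bf r})$ is independent of ${\bf r}$.
For a unit cube $C$, the area formula for locally Lipschitz maps\cite{EG} gives
\begin{equation}
\int_C\sum_In_I({\bf r})\,t^I\,d{\bf r}=\frac1{\det K}\int_{\Phi({\bf u})\in C}F(H({\bf u}))\,d{\bf u}.
\end{equation}
The joint distribution of ${\bf W}'({\bf u})$ and $H({\bf u})$ does not depend on ${\bf u}$.
When we average, the integral over ${\bf u}$ therefore contributes only the volume of a translate of $C$, which proves equation (\ref{eq:KR}).
The area formula also shows that points where $H$ is singular or undefined are mapped to a null set, so with probability one none of them is stationary.

For a single subsystem with spring constant $\lambda$ we obtain
\begin{equation}
\label{eq:single}
Z(t)=1+(1+t)\frac{\psi(\lambda)}{\lambda},\qquad\psi(\lambda)=\langle(\lambda+D)_-\rangle,
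\end{equation}
corresponding to an average of $\psi/\lambda$ maxima and $1+\psi/\lambda$ minima.

\section{Stationary Points for Interacting Subsystems}
\label{sec:bounds}

We write $A\preceq B$ if the polynomial $B-A$ is $(1+t)$ times a polynomial with non-negative coefficients.
This is the relation that appears in the strong Morse inequalities, and it implies that each coefficient of $A$ is at most the corresponding coefficient of $B$.
It is transitive, and is preserved by sums, averages, limits, and multiplication by polynomials with non-negative coefficients.

Choose a threshold $s>0$. Let $p$ be the probability that $D\le-s$, and let $\kappa=\langle|D|;\,D\le-s\rangle$, where the semicolon restricts the average to the stated event without renormalising.
We require $\kappa\ge p\lambda_N$, which is always true for $s=\lambda_N$.
Our main result is that, for every model of \S\ref{sec:model},
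\begin{equation}
\label{eq:main}
\prod_{k=1}^N\left[1+(1+t)\left(\frac{\kappa}{\lambda_k}-p\right)\right]\;\preceq\;Z(t)\;\preceq\;
\prod_{k=1}^N\left[1+(1+t)\frac{\psi(\lambda_k)}{\lambda_k}\right].
\end{equation}
By equation (\ref{eq:single}), the right-hand side counts the stationary points of $N$ independent subsystems whose spring constants are the eigenvalues of $K$.
It is attained whenever $K$ is diagonal, so no better upper bound can be given in terms of the spectrum of $K$ and the statistics of $W$.
The left-hand side is obtained by replacing the convex function $\psi$ with its tangent at $s$.

Both proofs use two properties.
First, $g$ is convex with respect to $\preceq$, because $z_-$ is convex.
Second, if a principal block $H_{11}$ is non-singular then
\begin{equation}
\label{eq:Schur}
F(H)=F(H_{11})\,F(H_{22}-H_{21}H_{11}^{-1}H_{12}),
\end{equation}
since determinants multiply and indices add in this decomposition.\cite{Haynsworth}

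We begin with the lower bound.
Taking $H_{11}$ to contain every subsystem except $j$ shows that $F(K+\DD)=F(H_{11})\,g(D_j+{\rm constant})$.
Hence $F$ is convex in each $D_j$ with respect to $\preceq$, and this remains true for singular $H_{11}$ by continuity.
By Jensen's inequality, $\langle F\rangle$ can only decrease if each $D_j$ in turn is replaced by its conditional mean, given whether or not $D_j\le-s$.
The new curvatures are $-\kappa/p\le-\lambda_N$ with probability $p$, and $\kappa/(1-p)\ge0$ otherwise.

Let $S$ be the set of subsystems with the negative value.
The quadratic form of $K+\DD$ is non-positive on vectors supported in $S$, and positive on vectors supported outside it.
If the matrix is non-singular its index is therefore $|S|$, and in all cases
\begin{equation}
\label{eq:sign}
F(K+\DD)=(-t)^{|S|}\det(K+\DD).
\end{equation}
We absorb one factor of $-t$ into each column that belongs to $S$.
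The columns are independent, so the average determinant is the determinant of the average matrix, which is $[1-(1+t)p]K+(1+t)\kappa$.
Dividing by $\det K$ gives the left-hand side of equation (\ref{eq:main}).
This step extends the observation of Fyodorov {\it et al.\/}~that $\langle\det(K+\DD)\rangle=\det K$.\cite{FLRT}

For the upper bound we define $h(\lambda)=\langle g(\lambda+D)\rangle=\lambda+(1+t)\psi(\lambda)$, which has non-negative coefficients and is convex with respect to $\preceq$.
We need the following auxiliary result.
Let $\lambda_1<\cdots<\lambda_N$ be real, and let $c_1,\ldots,c_N$ be non-zero real numbers, with any negative ones listed first and with a non-zero sum, $c$.
If the real numbers $\nu_1,\ldots,\nu_{N-1}$ satisfy
\begin{equation}
\label{eq:Lagrange}
c\prod_{i=1}^{N-1}(\nu_i-z)=\sum_{k=1}^Nc_k\prod_{l\ne k}(\lambda_l-z)
\end{equation}
for all $z$, then
\begin{equation}
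\label{eq:aux}
g(c)\prod_{i=1}^{N-1}h(\nu_i)\;\preceq\;\sum_{k=1}^Ng(c_k)\prod_{l\ne k}h(\lambda_l).
\end{equation}

The proof is by induction, the two sides being equal for $N=1$.
Suppose first that two neighbours, $c_r$ and $c_{r+1}$, have the same sign.
The polynomial in equation (\ref{eq:Lagrange}) then has opposite signs at $\lambda_r$ and $\lambda_{r+1}$, so we may label its roots such that $\nu_1=(1-\tau)\lambda_r+\tau\lambda_{r+1}$ with $0<\tau<1$.
Now move $\nu_1$ to $\lambda_r$ or to $\lambda_{r+1}$, keeping $c$ and the other roots fixed.
Evaluating at $z=\lambda_k$ shows that equation (\ref{eq:Lagrange}) continues to hold, with the respective coefficients
\begin{equation}
c_k'=c_k\frac{\lambda_r-\lambda_k}{\nu_1-\lambda_k},\qquad
c_k''=c_k\frac{\lambda_{r+1}-\lambda_k}{\nu_1-\lambda_k}.
\end{equation}
Each set still sums to $c$, and the signs are unchanged except that $c_r'=c_{r+1}''=0$. Hence
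\begin{equation}
\label{eq:linear}
g(c_k)=(1-\tau)g(c_k')+\tau g(c_k'').
\end{equation}
In the first case the factor $\lambda_r-z$ cancels from equation (\ref{eq:Lagrange}), leaving an identity of the same type with $N-1$ terms.
Applying the inductive hypothesis and multiplying by $h(\lambda_r)$ gives
\begin{equation}
g(c)\,h(\lambda_r)\prod_{i\ge2}h(\nu_i)\;\preceq\;\sum_kg(c_k')\prod_{l\ne k}h(\lambda_l).
\end{equation}
The same holds with $\lambda_{r+1}$ and $c_k''$.
We add these two relations with weights $1-\tau$ and $\tau$.
Equation (\ref{eq:aux}) then follows from equation (\ref{eq:linear}) and $h(\nu_1)\preceq(1-\tau)h(\lambda_r)+\tau h(\lambda_{r+1})$.

The only remaining possibility is $N=2$ with $c_1<0<c_2$.
Here
\begin{equation}
c(\nu_1+D)=c_1(\lambda_2+D)+c_2(\lambda_1+D),
\end{equation}
and it is sufficient to show that, for each value of $D$,
\begin{equation}
\label{eq:two}
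g(c)g(\nu_1+D)\;\preceq\;g(c_1)g(\lambda_2+D)+g(c_2)g(\lambda_1+D).
\end{equation}
Put $X=|c_2(\lambda_1+D)|$ and $Y=|c_1(\lambda_2+D)|$. There are three cases.
\begin{enumerate}
\item If $\lambda_1+D\le0\le\lambda_2+D$, both sides equal $t(X+Y)$.
\item If $\lambda_1+D>0$, then $c(\nu_1+D)=X-Y$. Since $c<0$ implies $X<Y$, the factors $c$ and $\nu_1+D$ cannot both be negative. The two sides are therefore $g(X-Y)$ and $X+tY$.
\item If $\lambda_2+D<0$, then $c(\nu_1+D)=Y-X$. Since $c>0$ implies $X>Y$, the factors cannot both be positive. The two sides are therefore $t\,g(X-Y)$ and $t(X+tY)$.
\end{enumerate}
The identity $X+tY-g(X-Y)=(1+t)\min(X,Y)$ now gives equation (\ref{eq:two}), and the auxiliary result is proved.

We can now show that every real symmetric matrix $K$, whether or not it is positive definite, satisfies
\begin{equation}
\label{eq:matrix}
\langle F(K+\DD)\rangle\;\preceq\;\prod_{k=1}^Nh(\lambda_k).
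\end{equation}
We again use induction on $N$, the case $N=1$ being an identity.
Let $w_k$ be the squared first component of normalised eigenvector $k$, so that $\sum_kw_k=1$.
Fix $D_1$, and let $\langle\cdots\rangle'$ denote the average over the other curvatures.
We claim that
\begin{equation}
\label{eq:step}
\langle F(K+\DD)\rangle'\;\preceq\;\sum_kw_k\,g(\lambda_k+D_1)\prod_{l\ne k}h(\lambda_l).
\end{equation}
Both sides are continuous in $D_1$ and in the eigenvalues and eigenvectors of $K$.
We may therefore assume that the $\lambda_k$ are distinct, and that the numbers $c_k=w_k(\lambda_k+D_1)$ and their sum, $c=K_{11}+D_1$, are non-zero.
Any negative $c_k$ come first.

Eliminating subsystem 1 with equation (\ref{eq:Schur}) leaves the remaining curvatures added to a symmetric matrix of order $N-1$ that does not depend on them.
If its eigenvalues are $\nu_i$, the inductive hypothesis gives $\langle F\rangle'\preceq g(c)\prod_ih(\nu_i)$.
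To relate the $\nu_i$ to the $\lambda_k$ we evaluate $\det[K+{\rm diag}(D_1,-z,\ldots,-z)]$ in two ways.
Eliminating subsystem 1 gives $c\prod_i(\nu_i-z)$, while treating the matrix as a rank one perturbation of $K-z$ gives
\begin{equation}
\prod_l(\lambda_l-z)\left[1+\sum_k\frac{w_k(D_1+z)}{\lambda_k-z}\right]=\sum_kc_k\prod_{l\ne k}(\lambda_l-z).
\end{equation}
Equation (\ref{eq:Lagrange}) is thus satisfied, and equation (\ref{eq:aux}) yields the claim.
Averaging equation (\ref{eq:step}) over $D_1$ converts $g(\lambda_k+D_1)$ into $h(\lambda_k)$, which establishes equation (\ref{eq:matrix}).
Division by $\det K$ completes the proof of equation (\ref{eq:main}).

Comparisons between the determinant of a sum and products of sums of eigenvalues go back to Fiedler,\cite{Fiedler} and include recent results on the Marcus-de Oliveira conjecture.\cite{MdO}
Equation (\ref{eq:aux}) is related to Jensen inequalities for compressions of a matrix.\cite{Bourin}
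Induction through interlacing roots is also familiar from the theory of stable polynomials,\cite{MSS} where Alishahi and Barzegar have compared dependent variables with independent ones.\cite{AB}
The feature needed here is that the comparison holds separately for each index.

The upper bound also constrains typical samples.
By Markov's inequality, the probability that some $\nsp(N,I)$ exceeds its bound by a factor of more than $e^{\epsilon N}$ is at most $(N+1)e^{-\epsilon N}$.

To see how close the bounds are for a smooth potential, let $D$ be Gaussian with variance $\sigma^2$, where $\sigma\sqrt{2/\pi}\ge\lambda_N$.
Then $\kappa/p\ge\sigma\sqrt{2/\pi}$ for every $s>0$, so we may choose $s$ to be the mean eigenvalue.
Since $\psi''\le1/(\sigma\sqrt{2\pi})$, we have
\begin{equation}
0\le\psi(\lambda)-(\kappa-p\lambda)\le\frac{(\lambda-s)^2}{2\sigma\sqrt{2\pi}},\qquad
\kappa=\frac{\sigma e^{-s^2/2\sigma^2}}{\sqrt{2\pi}}\ge\frac{\sigma}{2\sqrt{2\pi}}.
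\end{equation}
For $0\le t\le1$ we also have $\lambda+(1+t)(\kappa-p\lambda)\ge(1+t)\kappa$, because $p\le1/2$.
The logarithms of corresponding factors in equation (\ref{eq:main}) therefore differ by at most $(\lambda_k-s)^2/\sigma^2$.
For the elastic manifold on a periodic hypercubic lattice the eigenvalues have variance $2dJ^2$.
The exponents for the mean numbers of minima and of all stationary points are then determined to within $2dJ^2/\sigma^2$, uniformly in $N$ and as $m\rightarrow0$.

\section{An Exact Solution for Sharp Barriers}
\label{sec:exact}

Suppose that the curvature avoids the band of normal mode frequencies, in the sense that
\begin{equation}
\label{eq:gap}
{\rm Prob}(-\lambda_N<D<-\lambda_1)=0.
\end{equation}
Taking $s=\lambda_N$ gives $\psi(\lambda)=\kappa-p\lambda$ throughout the interval $[\lambda_1,\lambda_N]$.
The two bounds in equation (\ref{eq:main}) are then equal, and
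\begin{equation}
\label{eq:exact}
Z(t)=\prod_{k=1}^N\left[1+(1+t)\mu_k\right],\qquad\mu_k=\frac{\kappa}{\lambda_k}-p\ge0.
\end{equation}
The result depends on the shapes and spacings of the wells only through $\kappa$ and $p$.

Equation (\ref{eq:gap}) requires the curvature to jump between the wells and the barrier tops, but it does not require weak coupling.
The barriers may be arbitrarily low and the wells arbitrarily soft, since $\kappa$ can take any value if $p$ is small enough.
If the jumps are smoothed, so that the probability in equation (\ref{eq:gap}) becomes $r$, then $\psi(\lambda_k)$ exceeds $\kappa-p\lambda_k$ by at most $r\lambda_N$.

We now define $\alpha$, $a$ and $\gamma$ for finite $N$ by $\nbar(N,0)=e^{\alpha N}$, $\nbar(N,1)=aNe^{\alpha N}$ and $Z(1)=e^{\gamma N}$.
In terms of $q_k=\mu_k/(1+\mu_k)$, equation (\ref{eq:exact}) becomes
\begin{equation}
\label{eq:elementary}
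\nbar(N,I)=e^{\alpha N}\sum_{k_1<\cdots<k_I}q_{k_1}\cdots q_{k_I},
\end{equation}
with
\begin{equation}
\alpha=\frac1N\sum_k\ln(1+\mu_k),\qquad a=\frac1N\sum_kq_k,\qquad\gamma=\alpha+\frac1N\sum_k\ln(1+q_k).
\end{equation}
For a large periodic lattice these sums become integrals over the Brillouin zone.
Since $0\le q_k<1$ and $\ln(1+q)$ is concave, we obtain
\begin{equation}
\label{eq:relation}
\alpha+a\ln2\;\le\;\gamma\;\le\;\alpha+\ln(1+a).
\end{equation}
The upper limit is reached when all the $q_k$ are equal.
The lower inequality is strict whenever $a>0$, and it approaches equality when every $q_k$ tends to zero or one.
In that limit equation (\ref{eq:elementary}) reduces to the binomial law.
Equation (\ref{eq:WD}) therefore describes a system in which each mode either has a single well or has very many.

The remaining properties are standard for a polynomial with real zeros.\cite{Pitman}
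The distribution $\nbar(N,I)/Z(1)$ is that of a sum of independent variables, equal to one with probability $q_k/(1+q_k)$ and zero otherwise.
Its mean is $\sum_kq_k/(1+q_k)$ and its variance is $\sum_kq_k/(1+q_k)^2\ge aN/4$, so it becomes Gaussian as $aN\rightarrow\infty$.
For fixed $I$, terms with repeated labels make a vanishing relative contribution to $(\sum_kq_k)^I$ in this limit, and hence $\nbar(N,I)\sim e^{\alpha N}(aN)^I/I!$.

The coefficients of $Z$ are also log-concave, so any non-zero term can be made the largest of the $N+1$ terms by a suitable choice of $t>0$.
For a fractional index $i=I/N$ it follows that $N^{-1}\ln\nbar(N,I)$ lies within $N^{-1}\ln(N+1)$ of
\begin{equation}
\theta(i)=\inf_{t>0}\left\{\frac1N\sum_k\ln\left[1+(1+t)\mu_k\right]-i\ln t\right\}.
\end{equation}
This concave function is the interacting counterpart of the exponent considered by Shell {\it et al.}\cite{Shell}

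\section{Stationary Points of Individual Samples}
\label{sec:samples}

An average may be dominated by rare samples, so we now ask when equation (\ref{eq:exact}) describes a single one.
Let $W_j(u)=U(u-\beta_j)$, where the phases $\beta_j$ are uniform on $[0,1]$, and $U$ has period one and consists of parabolic wells and barriers.
Using a parameter $-1/2\le\phi\le1/2$ for each branch, we set
\begin{equation}
\begin{aligned}
&U\big((1-p)\phi\big)=\tfrac12\kappa(1-p)\phi^2&&\hbox{in a well},\\
&U\big(\tfrac12-p\phi\big)=\tfrac18\kappa-\tfrac12\kappa p\phi^2&&\hbox{on a barrier},
\end{aligned}
\end{equation}
where $0<p<1$.
On both branches $U'=\kappa\phi$, and the curvatures are $\kappa/(1-p)$ and $-\kappa/p$.
We assume that $\kappa/p\ge\lambda_N$, so that equation (\ref{eq:exact}) applies.

Consider the stationary points for which the subsystems in a set $S$ lie on barriers and the rest lie in wells.
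They have index $|S|$, by the argument leading to equation (\ref{eq:sign}).
The stationarity condition is ${\bf u}+\kappa K^{-1}\boldsymbol\phi=0$, or equivalently
\begin{equation}
\label{eq:lattice}
T_S\boldsymbol\phi+\boldsymbol\beta+\tfrac12{\bf e}_S\in\mathbb{Z}^N,\qquad T_S=\kappa K^{-1}+E_S.
\end{equation}
Here ${\bf e}_S$ is the indicator vector of $S$, and $E_S$ is diagonal, with entries $-p$ on $S$ and $1-p$ elsewhere.
For almost all phases these stationary points correspond one-to-one to the points of a shifted integer lattice inside the parallelepiped $T_S[-1/2,1/2]^N$.
Their mean number is its volume, $|\det T_S|$.

If $\kappa K^{-1}-p$ is an integer matrix then so is $T_S$.
The parallelepiped is then either degenerate or a unit cell of a sublattice of index $|\det T_S|$.
In both cases it contains exactly $|\det T_S|$ lattice points for almost every shift.
Hence, for almost every sample,
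\begin{equation}
\label{eq:sample}
\sum_I\nsp(N,I)\,t^I=\det\left[1+(1+t)(\kappa K^{-1}-p)\right].
\end{equation}
Counting by an integer determinant is familiar from the periodic orbits of cat maps and their lattice generalisations.\cite{PV,LC}
Here it separates the stationary points by index.

The integer condition can be met with strictly short-ranged interactions in any dimension.
Take any finite graph, with a harmonic coordinate $y_v$ on each vertex and a subsystem $j$ on each oriented edge $(v,v')$, and let
\begin{equation}
\label{eq:graph}
V=\frac12\sum_vy_v^2+\sum_{j=(v,v')}\left[\frac{\kappa}{2p}(u_j-y_v+y_{v'})^2+U(u_j-\beta_j)\right].
\end{equation}
Eliminating the $y_v$ gives $K^{-1}=p/\kappa+BB^T$, where $B$ is the incidence matrix, so $\lambda_N\le\kappa/p$ as required.
If $\kappa$ is a positive integer then equation (\ref{eq:sample}) holds.
Its right-hand side equals $\det[1+(1+t)\kappa L]$, where $L=B^TB$ is the Laplacian of the graph.
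For a periodic hypercubic lattice the result is a product over wavevectors,
\begin{equation}
\sum_I\nsp(N,I)\,t^I=\prod_{\bf k}\left[1+2\kappa(1+t)\sum_{l=1}^d(1-\cos k_l)\right].
\end{equation}
For example, a long ring with $\kappa=1$ has
\begin{equation}
\alpha=\ln\frac{3+\sqrt5}2,\qquad a=1-\frac1{\sqrt5},\qquad\gamma=\ln4.
\end{equation}
Thus $\gamma-\alpha\approx0.424$, whereas $a\ln2\approx0.383$, and equation (\ref{eq:WD}) fails in almost every sample.

Without the integer condition the mean still describes individual samples when the pinning is strong.
Let $\|K\|$ be the largest absolute row sum, and suppose that $\kappa>2\|K\|$.
Since $T_S^{-1}=(\kappa+KE_S)^{-1}K$, we have $\|T_S^{-1}\|\le\delta$, where $\delta=\|K\|/(\kappa-\|K\|)<1$.
Centre a unit cube on each lattice point in the parallelepiped.
These cubes lie inside the parallelepiped scaled by $1+\delta$, and they cover the parallelepiped scaled by $1-\delta$.
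Comparing volumes and summing over $S$ gives
\begin{equation}
(1-\delta)^N\,\nbar(N,I)\le\nsp(N,I)\le(1+\delta)^N\,\nbar(N,I)
\end{equation}
for every index and almost every sample.
This result includes the nearest-neighbour elastic lattice, for which $\|K\|\le m^2+4dJ$.

Equation (\ref{eq:lattice}) also determines the energies, whenever $\kappa/p\ge\lambda_N$.
If the stationary points for a given $S$ are pooled over all phases then $\boldsymbol\phi$ is uniformly distributed on the cube, and $\langle\phi_j\phi_l\rangle=\delta_{jl}/12$.
The elastic energy is $\kappa^2\boldsymbol\phi^TK^{-1}\boldsymbol\phi/2$, so the mean energy of the stationary points of index $I$ is
\begin{equation}
\frac{\kappa^2}{24}\,{\rm Tr}\,K^{-1}+\frac{\kappa(1-p)N}{24}+\frac{\kappa I}{12}.
\end{equation}
A linear dependence on the index has been observed for liquids\cite{Angelani,Broderix} and derived for independent subsystems.\cite{Shell}
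In the present model it is exact, with a slope that does not depend on the coupling.

\section{Smooth Potentials on a Chain}
\label{sec:chain}

A Gaussian potential violates equation (\ref{eq:gap}) unless $\lambda_1=\lambda_N$.
Nevertheless, if $K$ is tridiagonal and $D$ has a log-concave density, $\rho$, we can prove that
\begin{equation}
\label{eq:chain}
Z(t)=\prod_{k=1}^N\left[1+(1+t)\mu_k\right]\quad\hbox{for some }\mu_k\ge0.
\end{equation}
Equations (\ref{eq:elementary}) and (\ref{eq:relation}), and the other consequences of the product form in \S\ref{sec:exact}, then hold for the discrete elastic line of Fyodorov {\it et al.\/}\cite{FLRT}~at every disorder strength.
The $\mu_k$ are no longer given by equation (\ref{eq:exact}).

Fix a complex value of $t$ with argument $0<\vartheta<\pi$.
We call a continuous complex function $f$ on the real line admissible if it has at most one zero, if $f/g$ tends to the same non-zero constant $C$ at $\pm\infty$, and if the argument of $f/C$ is non-increasing with values in $[0,\vartheta]$.
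The function $g$ itself is admissible.

If $f$ is admissible then $\bar f(z)=\langle f(z+D)\rangle$ is admissible and has no zeros.
It cannot vanish because the values of $f$ lie in a sector of angle less than $\pi$.
Continuity and the limits at $\pm\infty$ follow by dominated convergence.
For $z<z'$ the usual composition formula for totally positive kernels\cite{Karlin} gives
\begin{equation}
\begin{split}
{\rm Im}\left[\bar f(z)^*\bar f(z')\right]=\iint_{x<x'}&{\rm Im}\left[f(x)^*f(x')\right]\\
&\times\left[\rho(x-z)\rho(x'-z')-\rho(x'-z)\rho(x-z')\right]dx\,dx'.
\end{split}
\end{equation}
The first factor is non-positive, and the second is non-negative because $\rho$ is log-concave.
The argument of $\bar f$ is therefore non-increasing.

Next, if $f$ is admissible and has no zeros, then $g(z)f(z_0-b/z)$ is admissible for any real $z_0$ and $b\ge0$.
The new limiting constant is $f(z_0)$, and the case $b=0$ is immediate.
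For $b>0$ the function tends to $btC$ from both sides of $z=0$, so it extends continuously.
On each half-line $z_0-b/z$ is increasing, so the argument is non-increasing.
At $z=0$ the jumps in the arguments of the two factors cancel, leaving a total decrease of $\vartheta$.

Let $f_j(z)$ be the average of $F$ for subsystems $j,\ldots,N$, with the first diagonal entry fixed at $z$.
Equation (\ref{eq:Schur}) gives
\begin{equation}
f_N=g,\qquad f_j(z)=g(z)\,\bar f_{j+1}\!\left(K_{j+1,j+1}-K_{j,j+1}^2/z\right).
\end{equation}
Every $f_j$ is therefore admissible, and $Z(t)\det K=\bar f_1(K_{11})\ne0$.
Since $Z$ has real coefficients, all its zeros are real.

To locate them, replace $K$ by $K+\eta$ with $\eta\ge0$.
Equation (\ref{eq:main}) shows that $Z(-1)=1$ and $Z(0)\ge1$, so no zero lies on the circle with diameter $[-1,0]$.
The number of zeros inside this circle is thus independent of $\eta$.
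It must be zero, because the same bounds give $Z\rightarrow1$ as $\eta\rightarrow\infty$.
There are no positive zeros, so every zero lies below $-1$, which proves equation (\ref{eq:chain}).

Some restriction on the network is necessary.
Take $N=3$, Gaussian curvatures of variance six, and $K=\epsilon+\Lambda{\bf v}{\bf v}^T$ with ${\bf v}=(1,1,1)$.
As $\Lambda\rightarrow\infty$, $Z$ tends to $\langle F(H)\rangle/\epsilon^2$, where $H$ is the restriction of $\epsilon+\DD$ to the plane orthogonal to ${\bf v}$.
Its eigenvalues are $z\pm\sqrt{x^2+y^2}$, where $x$, $y$ and $z$ are independent Gaussian variables.
The first two are standard, and $z$ has mean $\epsilon$ and variance two.
Averaging over $x$ and $y$ gives the limiting coefficients $n_0=R(\epsilon)/\epsilon^2$, $n_2=R(-\epsilon)/\epsilon^2$ and $n_1=n_0+n_2-1$, where
\begin{equation}
R(\epsilon)=\left\langle z^2-2+2e^{-z^2/2};\,z>0\right\rangle,\qquad R(0)=\frac1{\sqrt3},\qquad R'(0)=\frac4{3\sqrt\pi}.
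\end{equation}
Real zeros would require $n_1\ge2\sqrt{n_0n_2}$, or $(\sqrt{n_0}-\sqrt{n_2})^2\ge1$.
However, the latter quantity tends to $R'(0)^2/R(0)=16\sqrt3/(9\pi)<1$ as $\epsilon\rightarrow0$.
Hence $Z$ has complex zeros for small $\epsilon$ and large $\Lambda$, although equation (\ref{eq:main}) still applies.

\section{Conclusions}
\label{sec:conclude}

Counting by independent subsystems has a precise meaning in the interacting systems considered here, provided that the subsystems are assigned the spring constants of the normal modes.
It gives the best possible upper bound on the mean number of stationary points of every index, for any coupling strength and in any dimension.
When the curvatures avoid the normal mode band this bound is exact.
The binomial coefficient is then replaced by an elementary symmetric function, and $\gamma=\alpha+a\ln2$ is replaced by $\alpha+a\ln2\le\gamma\le\alpha+\ln(1+a)$.
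The same inequalities hold for a chain in a smooth Gaussian potential.
For the short-ranged models of equation (\ref{eq:graph}) with integer $\kappa$, the complete enumeration is the same in almost every sample and follows from the spectrum of the graph Laplacian.

These results concern harmonically coupled subsystems with one anharmonic coordinate each, and we have not proved them for particles with pair potentials such as the Lennard-Jones form.
For general smooth potentials we have bounded the typical number of stationary points only from above.
The existence and self-averaging of the typical exponent, anticipated by Fyodorov {\it et al.},\cite{FLRT} are not settled by the present analysis.

\end{document}
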